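\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumerate}
\usepackage{hyperref}
\allowdisplaybreaks

\newcommand{\SC}{\operatorname{SC}}
\newcommand{\Sort}{\operatorname{Sort}}
\newcommand{\Av}{\operatorname{Av}}
\newcommand{\rev}{\operatorname{rev}}
\newcommand{\CT}{\operatorname{CT}}
\newcommand{\win}{\operatorname{win}}
\newcommand{\T}{\mathsf T}
\newcommand{\U}{\mathsf U}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title[]{Algebraic and Non-D-Finite Enumerations for Consecutive-Pattern-Avoiding Stacks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
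The maps $\SC_\sigma$ of Defant and Zheng generalize West's stack-sorting map $s$ by forbidding $\sigma$ as a consecutive pattern in the stack. For patterns $\sigma$ of arbitrary length $k\geq 3$, we study the generating function $F_\sigma$ of the permutations sorted by $s\circ\SC_\sigma$. We prove that $F_\sigma$ is algebraic unless $\sigma$ avoids $231$ and has second entry $1$. For every sum-indecomposable $\sigma$ that does have these two properties, and also for $\sigma=213$, we give an exact formula for $F_\sigma$, prove that $F_\sigma$ is not D-finite, and show that its coefficients are asymptotic to $c\mu^nn^{-3}$. This determines the nature of $F_\sigma$ for all sum-indecomposable patterns and finishes the enumeration for patterns of length $3$. In particular, we prove the conjecture of Defant and Zheng for $\sigma=231$, and we show that their sequences for $213$ and $312$ have the same growth rate $5.3616\ldots$. For every $\sigma$, the coefficients of $F_\sigma$ can be computed in polynomial time.
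\end{abstract}

\section{Introduction}
\subsection{Background}

Knuth \cite{Knuth} showed that one pass through a stack can sort exactly the permutations that avoid $231$; these are counted by the Catalan numbers $C_n$. West \cite{West} turned Knuth's procedure into a map $s:S_n\to S_n$ and conjectured that $s\circ s$ sorts exactly $\frac{2}{(n+1)(2n+1)}\binom{3n}{n}$ permutations in $S_n$. Zeilberger \cite{Zeilberger} proved this. Both sequences have algebraic generating functions.

West's stack is required to avoid the pattern $21$, and much recent work asks what happens under other restrictions. Albert, Homberger, Pantone, Shar, and Vatter \cite{AHPSV} considered nondeterministic containers that avoid classical patterns. Cerbai, Claesson, and Ferrari \cite{CCF} considered a greedy stack that avoids a classical pattern and is followed by West's stack (see also \cite{CCFS}). Defant and Zheng \cite{DZ} introduced the consecutive version, which is our subject.

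Fix $\sigma\in S_k$. The map $\SC_\sigma$ reads a permutation from left to right. Let $a$ be the next input entry, and let $b_1,b_2,\ldots$ be the contents of the stack from the top down. If the stack has at least $k-1$ entries and $ab_1\cdots b_{k-1}$ has the same relative order as $\sigma$, then $b_1$ is popped to the output. Otherwise $a$ is pushed. Once the input is exhausted, the stack is emptied into the output. Thus $\SC_{21}=s$. The permutations sorted by $s\circ\SC_\sigma$ form the set $\Sort(\SC_\sigma)=\SC_\sigma^{-1}(\Av(231))$, and we write
\[F_\sigma(x)=\sum_{n\geq 0}|\Sort_n(\SC_\sigma)|x^n.\]
Zeilberger's theorem computes $F_{21}$.

Defant and Zheng enumerated $\Sort(\SC_\sigma)$ for $\sigma\in\{12,123,132\}$ and for decreasing $\sigma$ of length at least $3$. They also described this set by pattern avoidance when swapping the first two entries of $\sigma$ yields a permutation containing $231$. For $\sigma=231$ they conjectured a formula. For $213$ and $312$ they computed ten terms and asked for asymptotic information, and they asked for results about longer patterns. Subsequent papers have treated periodic points \cite{SeidelSun}, numbers of preimages \cite{Kemeklis}, running times \cite{Yi}, and vincular variants \cite{Zhao}. To our knowledge, the enumerative questions have remained open.

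Generating functions that are not D-finite are known to occur in permutation patterns. Garrabrant and Pak \cite{GP} found examples by simulating automata, and Zinn-Justin \cite{ZJ} used $q$-difference equations to show that two of the containers in \cite{AHPSV} give examples. Our examples come from a different source, namely excursions of a walk whose steps are unbounded in both directions.

\subsection{Outline and Summary of Main Results}

Section~\ref{Sec:Normal} gives a normal form for the action of $\SC_\sigma$ that is valid for every pattern of length $k\geq 3$. In Section~\ref{Sec:Algebraic}, we use it to prove that \emph{$F_\sigma$ is algebraic whenever $\sigma$ contains $231$ or $\sigma_2\neq 1$} (Theorem~\ref{Thm:Algebraic}). This covers all but $C_{k-1}$ of the $k!$ patterns of length $k$. Section~\ref{Sec:231} carries out the computation for $\sigma=231$ and proves the conjecture from \cite{DZ}.

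Section~\ref{Sec:Walks} turns to the remaining patterns and encodes their sortable permutations as excursions. The encoding gives a polynomial-time counting algorithm in all cases. When $\sigma$ is sum-indecomposable, it gives an exact formula for $F_\sigma$ as the exponential of a constant term. Section~\ref{Sec:213} writes out such formulas for $312$ and $213$.

In Section~\ref{Sec:Asymptotics}, we prove that \emph{$F_\sigma$ is differentially algebraic but not D-finite, and}
\[|\Sort_n(\SC_\sigma)|\sim c_\sigma\,\mu_\sigma^n\,n^{-3},\]
\emph{whenever $\sigma=213$ or $\sigma$ is a sum-indecomposable $231$-avoiding pattern with $\sigma_2=1$} (Theorem~\ref{Thm:Main}). There are $C_{k-2}$ patterns of the latter kind for each $k\geq 3$. The same description with $k=2$ gives the pattern $21$, so West's map is the only member of its family with an algebraic generating function.

Together, these theorems decide whether $F_\sigma$ is algebraic or D-finite for every sum-indecomposable $\sigma$ and every $\sigma\in S_3$. We do not decide this for the $C_{k-1}-C_{k-2}$ sum-decomposable $231$-avoiding patterns of length $k\geq 4$ with $\sigma_2=1$. These are discussed in Section~\ref{Sec:Future}.

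\subsection{Terminology and Notation}

All words have distinct entries, and $w\sim w'$ means that $w$ and $w'$ have the same relative order. As in \cite{DZ}, underlined patterns are consecutive, so $\Av(231,\underline\sigma)$ is the set of permutations that avoid $231$ classically and $\sigma$ consecutively. We write $\rev(w)$ for the reverse of $w$.

A \emph{cut} of a word $R$ is a position between two entries, or at either end, such that everything to its left is smaller than everything to its right. The factors between successive cuts are the \emph{components} of $R$, and $R$ is \emph{sum-indecomposable} if it has one component. A nonempty word avoids $231$ if and only if it has the form $LmR'$, where $L$ and $R'$ avoid $231$, the entry $m$ is the largest, and $L$ lies entirely below $R'$. In particular, a $231$-avoiding word is sum-indecomposable exactly when it begins with its largest entry. A number $g$ not in $R$ \emph{lies at} a given cut if the entries of $R$ smaller than $g$ are exactly those to the left of that cut.

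From now on $\sigma=\sigma_1\cdots\sigma_k$ with $k\geq 3$. Let $\widehat\sigma=\sigma_2\sigma_1\sigma_3\cdots\sigma_k$, and let $\sigma^*\in S_{k-1}$ have the same relative order as $\sigma_1\sigma_3\cdots\sigma_k$. If $\sigma_2=1$, then either all or none of $\sigma,\widehat\sigma,\sigma^*$ avoid $231$. A \emph{window} of $R$ is a consecutive occurrence of $\sigma^*$, and $\win(R)$ is the number of windows. We call $\sigma$ \emph{exceptional} if it is $k12\cdots(k-1)$ or $1k(k-1)\cdots 2$. We call it \emph{repeating} if it is exceptional or $|\sigma_1-\sigma_2|=1$.

A power series is \emph{D-finite} if it satisfies a nontrivial linear differential equation with polynomial coefficients. It is \emph{differentially algebraic} if it satisfies a nontrivial polynomial differential equation. Algebraic series are D-finite. For a series in $\mathbb Q[u,u^{-1}][[x]]$, the operator $\CT$ extracts the coefficient of $u^0$.

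\subsection{A Preliminary Lemma}

We will view each output of $\SC_\sigma$ as a concatenation of two words, so we need to know when a concatenation avoids $231$.

\begin{lemma}\label{Lem:Concat}
Let $P$ and $R$ be $231$-avoiding words with no common entries, with $R$ nonempty. Then $PR$ avoids $231$ if and only if every entry of $P$ lies at a cut of $R$ and every entry of $P$ larger than $\min R$ is a right-to-left maximum of $P$.
\end{lemma}

\begin{proof}
The first condition says that no occurrence of $231$ has exactly one entry in $P$. The second says that none has exactly two entries in $P$.
\end{proof}

\section{A Normal Form for the Map $\SC_\sigma$}\label{Sec:Normal}

Send $\pi\in S_n$ through the stack, and let $R=r_1\cdots r_h$ be the contents of the stack, from the top down, just after the last push. Let $G_i$ be the word of entries popped between the pushes of $r_{i+1}$ and $r_i$, in the order in which they are popped. (For $i=h$, start from the beginning of the procedure.) Then
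\[\SC_\sigma(\pi)=PR,\qquad\text{where }P=G_h\cdots G_1.\]
We call the nonempty words $G_i$ \emph{groups}. The separation of the output into $P$ and $R$ was used in \cite{DZ} for patterns of length $3$ and in \cite{SeidelSun} to study periodic points. We need a complete description of the tuples that arise.

\begin{proposition}\label{Prop:Normal}
The map $\pi\mapsto(R;G_1,\ldots,G_h)$ is a bijection from $S_n$ to the set of tuples of words that together use each element of $[n]$ once and satisfy the following conditions.
\begin{enumerate}[\upshape (a)]
\item The word $R=r_1\cdots r_h$ avoids $\sigma$ consecutively.
\item If $G_i$ is nonempty, then $i+k-2\leq h$, and $gr_i\cdots r_{i+k-2}\sim\widehat\sigma$ for each entry $g$ of $G_i$. The word $G_i$ is increasing if $\sigma_1>\sigma_2$ and decreasing if $\sigma_1<\sigma_2$. It has length $1$ unless $\sigma$ is repeating.
\item If $G_i$ has first entry $g$ and $i+k-1\leq h$, then $gr_{i+1}\cdots r_{i+k-1}\not\sim\sigma$.
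\end{enumerate}
If $\sigma_2\in\{1,k\}$, then {\upshape (c)} follows from {\upshape (b)}.
\end{proposition}

\begin{proof}
If $\sigma_2=1$, then (b) gives $g<r_{i+1}$, whereas $\sigma_1>\sigma_2$. The case $\sigma_2=k$ is symmetric. This proves the last statement.

Suppose that a single input entry $a$ causes two pops. Then $ab_1\cdots b_{k-1}\sim\sigma\sim ab_2\cdots b_k$, where $b_1,b_2,\ldots$ is the stack. Comparing these relations shows that $\sigma_2\cdots\sigma_k$ is monotone and that $\sigma_1\in\{1,k\}$. If $\sigma$ were monotone, then $b_1\cdots b_k$ would be an occurrence of $\sigma$ in the stack, which is impossible. Hence $\sigma$ is exceptional.

Assume first that $\sigma$ is not exceptional, so reading an entry never lowers the height of the stack. Consider the entries read after $r_{i+1}$, up to and including $r_i$. The first is pushed directly onto $r_{i+1}$, and so is the last. Each one after the first must therefore replace its predecessor. Thus these entries are $g_1,\ldots,g_m,g_{m+1}=r_i$, where $G_i=g_1\cdots g_m$. The stack behaves in this way if and only if $g_1$ causes no pop and
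\[g_{j+1}g_jr_{i+1}\cdots r_{i+k-2}\sim\sigma\qquad(1\leq j\leq m).\]
The requirement on $g_1$ is (c) if $m\geq 1$ and is part of (a) if $m=0$. The displayed relations make $g_1\cdots g_{m+1}$ monotone in the direction stated in (b). If $m\geq 2$, then $g_2$ plays the role of $\sigma_1$ in one relation and of $\sigma_2$ in the next. This forces $|\sigma_1-\sigma_2|=1$, and then $g_1,\ldots,g_{m+1}$ all compare in the same way with $r_{i+1},\ldots,r_{i+k-2}$. Hence the displayed relations are equivalent to (b). It follows that every tuple arising from a permutation satisfies the conditions, and that every tuple satisfying them arises from exactly one input, namely $G_hr_h\cdots G_1r_1$.

Now let $\sigma=k12\cdots(k-1)$. An entry that causes a pop lands on a smaller entry. Only an entry resting on a larger one can be popped before the input is exhausted, so every entry that causes a pop belongs to $R$. Therefore the entries read between $r_{i+1}$ and $r_i$ form $\rev(G_i)$, and $r_i$ pops all of them. When $G_i=g_1\cdots g_m$ is nonempty, these pops occur if and only if
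\[g_1<\cdots<g_m<r_{i+1}<\cdots<r_{i+k-2}<r_i,\]
which is (b). Conversely, under (a) and (b), reading $\rev(G_i)$ causes no pops, and $r_i$ then pops exactly $G_i$. The other exceptional pattern is handled by reversing all inequalities.
\end{proof}

\begin{example}\label{Exam:Normal}
For $\sigma=312$ and $\pi=67518324$, we have $R=43876$, and the groups are $G_3=15$ and $G_1=2$. They belong to the windows $87$ and $43$. The output $15243876$ avoids $231$, so $\pi\in\Sort(\SC_{312})$.
\end{example}

\section{When is $F_\sigma$ Algebraic?}\label{Sec:Algebraic}

This section is devoted to the following theorem.

\begin{theorem}\label{Thm:Algebraic}
Let $\sigma\in S_k$ with $k\geq 3$. If $\sigma$ contains $231$ or $\sigma_2\neq 1$, then $F_\sigma$ is algebraic.
\end{theorem}

We use a theorem about equations with one catalytic variable. It is a consequence of Popescu's approximation theorem \cite{Popescu}, and Notarantonio and Yurkevich \cite{NY} gave a constructive proof extending that of \cite{BMJ} for a single equation. Write $\Delta Y=(Y(t,u)-Y(t,0))/u$.

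\begin{theorem}[\cite{Popescu,NY}]\label{Thm:Popescu}
Let $f_1,\ldots,f_m\in\mathbb Q[u]$, and let $Q_1,\ldots,Q_m$ be polynomials over $\mathbb Q$. The system
\[Y_i=f_i(u)+t\,Q_i(Y_1,\ldots,Y_m,\Delta Y_1,\ldots,\Delta Y_m,t,u)\qquad(1\leq i\leq m)\]
has a unique solution in $\mathbb Q[u][[t]]^m$, and each $Y_i$ is algebraic over $\mathbb Q(t,u)$.
\end{theorem}

The \emph{type} of a permutation of length $n$ consists of the relative order of its first $\min(n,k)$ entries and that of its last $\min(n,k)$ entries. There are finitely many types; let $\varnothing$ be the type of the empty permutation. Let $A_\theta(x,y)$ be the sum of $x^{|R|}y^{\win(R)}$ over all $R\in\Av(231,\underline\sigma)$ of type $\theta$. In the decomposition $R=LmR'$, the types of $L$ and $R'$ determine the type of $R$ and the relative order of each factor of length at most $k$ that contains $m$. Hence
\begin{equation}\label{Eq:Types}
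A_\theta=[\theta=\varnothing]+x\sum_{\theta',\theta''}w^\theta_{\theta',\theta''}(y)A_{\theta'}A_{\theta''},
\end{equation}
where each $w^\theta_{\theta',\theta''}(y)$ is either $0$ or a power of $y$. These series are algebraic by Theorem~\ref{Thm:Popescu}. So are the series counting the sum-indecomposable members of $\Av(231,\underline\sigma)$ of each type, which come from the terms with $\theta'=\varnothing$.

\begin{proof}[Proof of Theorem~\ref{Thm:Algebraic}]
We count the tuples in Proposition~\ref{Prop:Normal} for which $PR$ avoids $231$. If $\widehat\sigma$ contains $231$, then (b) rules out all groups, and $F_\sigma=\sum_\theta A_\theta(x,1)$. (This description of the sortable permutations is in \cite{DZ}.)

Assume that $\widehat\sigma$ avoids $231$. The hypothesis then gives $\sigma_2\neq 1$. Also $\sigma_1<\sigma_2$, since otherwise $\sigma_2,\sigma_1,1$ would form a $231$ pattern in $\widehat\sigma$. By (b), the groups are decreasing, and every entry of $P$ exceeds $\min R$. Lemma~\ref{Lem:Concat} now says that $PR$ avoids $231$ if and only if $R$ avoids $231$, $P$ is decreasing, and every entry of $P$ lies at a cut of $R$.

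\smallskip
\noindent\textbf{Case 1: $1<\sigma_2<k$.} The entries of $G_i$ must lie at the position just after $r_{i+\sigma_2-2}$, which must be a cut. Distinct groups use distinct cuts, and $P$ is automatically decreasing. Label each cut of $R$ by the relative order of the (at most) $k$ entries before it and that of the (at most) $k$ entries after it. The label determines whether an occurrence of $\sigma$ straddles the cut, in which case we give the cut weight $0$. Otherwise it determines whether (b) and (c) allow a group there. If they do not, the weight is $1$. If they do, the weight is $1/(1-x)$ for repeating $\sigma$ and $1+x$ for other $\sigma$.

The first half of a label is determined by the type of the preceding component and the first half of the preceding label. The symmetric statement holds for the second half. Thus $F_\sigma$ counts weighted walks in a finite directed graph on the labels, with each edge weighted by the series for components of one type. It is a rational function of algebraic series, so it is algebraic.

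\smallskip
\noindent\textbf{Case 2: $\sigma_2=k$.} Now (b) says that each entry of a group lies at a cut to the right of its window. Since $P=G_h\cdots G_1$ is decreasing, the tuple is determined by the relative order of $R$, the sizes of the groups, and the number of entries of $P$ at each cut. Traverse $R$ from left to right. Add $|G_i|$ to a counter upon reaching the last entry of the corresponding window, and subtract $1$ for each entry of $P$ at each cut. The data are valid exactly when the counter is never negative and ends at $0$.

Put $x=t^2$, and give weight $t$ to each unit added or subtracted. Let $H_\theta(t,u)$ count partial traversals that stop at a cut and in which the traversed part of $R$ has type $\theta$, with $u$ marking the counter. Each window has weight $y$, where $y=1+tuy$ if $\sigma$ is repeating and $y=1+tu$ otherwise. A nonempty partial traversal ends with a component or with a subtraction, so
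\begin{equation}\label{Eq:H}
H_\theta=[\theta=\varnothing]+t^2\sum_{\theta',\theta''}w^\theta_{\theta',\theta''}(y)H_{\theta'}A_{\theta''}+t\,\Delta H_\theta.
\end{equation}
Theorem~\ref{Thm:Popescu} applies to the system formed by \eqref{Eq:Types}, \eqref{Eq:H}, and the equation for $y$. Hence $F_\sigma(t^2)=\sum_\theta H_\theta(t,0)$ is algebraic.
\end{proof}

\section{The Map $\SC_{231}$}\label{Sec:231}

Define Fine's numbers by $\sum_{j\geq 0}f_jx^j=(1-\sqrt{1-4x})/(3-\sqrt{1-4x})$. The next theorem was conjectured in \cite{DZ}.

\begin{theorem}\label{Thm:231}
We have
\[F_{231}(x)=\frac{2}{1+x+\sqrt{1-6x+5x^2}}.\]
Equivalently, $|\Sort_n(\SC_{231})|=\sum_{j=0}^n\binom njf_{j+1}$ for all $n$.
\end{theorem}

\begin{proof}
We are in Case~2 above. The pattern $231$ is repeating, its windows are descents, and (a) holds whenever $R$ avoids $231$. No descent straddles a cut, so types are unnecessary. Charge the weight $x$ of an entry of $P$ when it is added to the counter, so that a descent has weight $y=1/(1-xu)$. The series $N$ for all $R$ and the series $I$ for components satisfy $N=1/(1-I)$ and $I=x(1+y(N-1))$. The series $H(u)\in\mathbb Q[u][[x]]$ for partial traversals satisfies
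\[H(u)=1+H(u)I(u)+\frac{H(u)-H(0)}{u}.\]
Let $U=1+O(x)$ be the unique series with $U=N(U)$. Substituting $u=U$ cancels the terms containing $H(U)$ and leaves $F_{231}=H(0)=U$. The equation $N=1+xN(1+y(N-1))$ becomes
\[x(2-x)U^2-(1+x)U+1=0,\]
which gives the first formula. For the second, let $f(x)=\sum_{j\geq0} f_{j+1}x^j=2/(1+2x+\sqrt{1-4x})$, and note that $F_{231}(x)=\frac1{1-x}f\bigl(\frac x{1-x}\bigr)$.
\end{proof}

\section{Patterns Whose Second Entry is $1$}\label{Sec:Walks}

For the rest of the paper, $\sigma$ avoids $231$ and $\sigma_2=1$. Each group now lies below its window, so $P$ need not be decreasing.

A \emph{block} is a $231$-avoiding permutation that ends with its largest entry, together with a division of it into nonempty increasing factors, which we again call groups. If $\sigma$ is not repeating, we require all of these groups to have length $1$. Let $B(x,v)$ count blocks by length and number of groups, and put
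\[\beta=\begin{cases}1-x&\text{if $\sigma$ is repeating};\\ 1&\text{otherwise}.\end{cases}\]
Then $B(\beta-B)=xv$; that is,
\begin{equation}\label{Eq:B}
B(x,v)=\frac{\beta-\sqrt{\beta^2-4xv}}{2}.
\end{equation}
For nonrepeating $\sigma$, this is the Catalan equation. For repeating $\sigma$, let $Z$ count nonempty $231$-avoiding permutations with weight $1+v$ per ascent and $v$ per descent. Then $Z=x(1+(1+v)Z)(1+vZ)$ and $B=xv(1+(1+v)Z)$. Hence $vZ=B/(1-B)$, and eliminating $Z$ gives the claim.

\begin{proposition}\label{Prop:Walk}
The set $\Sort_n(\SC_\sigma)$ is in bijection with the following structures of total length $n$. Choose $R\in\Av(231,\underline\sigma)$, mark some of its windows, and place a possibly empty sequence of blocks at each cut. Traverse the result from right to left. Add $1$ to a counter upon reaching the leftmost entry of a marked window, and subtract the number of groups of each block upon reaching that block. The counter must never be negative and must end at $0$.
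\end{proposition}

\begin{proof}
Consider a tuple from Proposition~\ref{Prop:Normal} in which $P$ and $R$ avoid $231$, and mark the windows that have groups. The groups of $P$, from left to right, correspond to the marked windows from right to left. Write $P=L_1m_1\cdots L_\ell m_\ell$, where $m_1,\ldots,m_\ell$ are the right-to-left maxima. The word $P$ avoids $231$ exactly when each $L_j$ does and
\[L_1<L_2<\cdots<L_\ell<m_\ell<\cdots<m_1.\]
Groups are increasing, so each $m_j$ ends a group. Thus each $L_jm_j$ is a block.

By Lemma~\ref{Lem:Concat}, $PR$ avoids $231$ if and only if every $L_j$ lies below $\min R$ and every $m_j$ lies at a cut. Place the $j$th block at the cut of $m_j$. These cuts move weakly leftward as $j$ increases, and the resulting structure determines the tuple.

The only remaining requirement is that each group lie below its window. This is automatic for entries of the words $L_j$. For $m_j$, it says that the window of the group containing $m_j$ begins to the right of the cut of $m_j$. Equivalently, the number of groups in the first $j$ blocks is at most the number of marked windows that begin to the right of that cut. This is the condition on the counter.
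\end{proof}

\begin{example}
In Example~\ref{Exam:Normal}, the traversal meets the component $876$ with one marked window, the block $15$, the component $43$ with one marked window, and the block $2$. The counter takes the values $1,0,1,0$.
\end{example}

\begin{corollary}\label{Cor:Poly}
For every fixed pattern $\tau$, the number $|\Sort_n(\SC_\tau)|$ can be computed in time polynomial in $n$.
\end{corollary}

\begin{proof}
This is standard when $F_\tau$ is algebraic, so we may assume that $\tau=\sigma$ is as in this section. Count the traversals in Proposition~\ref{Prop:Walk} one component or block at a time. Record the total length so far, the counter, and the relative order of the leftmost (at most) $k$ entries of the traversed part of $R$. This record and the type of the next component determine the windows and occurrences of $\sigma$ that cross the cut between them. The numbers of components and blocks with given parameters come from \eqref{Eq:Types} and \eqref{Eq:B}.
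\end{proof}

We next recall the Wiener--Hopf factorization of walks, due to Spitzer \cite{Spitzer} and, in this formal version, to Gessel \cite{Gessel}. Let $S\in x\mathbb Q[u,u^{-1}][[x]]$ count a set of steps, with $u$ marking the change in height, and put $\Lambda=\log\frac1{1-S}$. Cutting a walk at its first and last visits to its minimum height gives
\begin{equation}\label{Eq:WH}
\frac1{1-S}=W_-W_0W_+.
\end{equation}
Here $W_0$ counts \emph{excursions}, which are walks that end at their initial height and never go below it. The product $W_-W_0$ counts walks that end at their minimum height. The series $W_--1$ and $W_+-1$ involve only negative and only positive powers of $u$, respectively. Taking logarithms shows that $\log W_0=\CT\Lambda$ and that $\log W_+$ is the part of $\Lambda$ with positive powers of $u$.

Suppose now that $\sigma$ is sum-indecomposable, so that $\sigma_1=k$. Let
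\[I(x,u)=\sum_Rx^{|R|}(1+u)^{\win(R)},\qquad N=\frac1{1-I},\]
where the sum runs over the sum-indecomposable members of $\Av(231,\underline\sigma)$.

\begin{theorem}\label{Thm:Formula}
If $\sigma$ avoids $231$ and begins with $k1$, then
\[F_\sigma(x)=\exp\CT\log\frac{1}{1-I(x,u)-B(x,1/u)}.\]
\end{theorem}

\begin{proof}
Both $\sigma$ and $\sigma^*$ begin with their largest entries, so no occurrence of either straddles a cut. The structures in Proposition~\ref{Prop:Walk} are therefore the excursions whose steps are marked components and blocks. Apply \eqref{Eq:WH} with $S=I(x,u)+B(x,1/u)$.
\end{proof}

To compute $I$, identify a component $mR'$ with the plane tree whose root is $m$ and whose subtrees at the root correspond to the components of $R'$. The entries from left to right are the vertices in preorder. A \emph{prefix} of a tree is the tree formed by an initial segment of its vertices in preorder. We say that a \emph{copy} of a tree begins at a vertex if that tree is a prefix of the subtree rooted there. Let $\T$ and $\T^+$ be the trees of $\sigma^*$ and $\sigma$. Windows are copies of $\T$, and consecutive occurrences of $\sigma$ are copies of $\T^+$. The tree $\T^+$ is obtained from $\T$ by adding a leaf as the first child of the root. The pattern $\sigma$ is repeating exactly when $\T$ is a star (a root with only leaves attached).

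Let $d$ be the depth of the last vertex of $\T$. For $1\leq j\leq d-1$, let $\T_j$ be the subtree rooted at the ancestor of that vertex at depth $j$. Define
\[c=\sum_{j:\ \T_j\text{ is a prefix of }\T}x^{k-1-|\T_j|}N^j,\qquad c^+=\sum_{j:\ \T_j\text{ is a prefix of }\T^+}x^{k-|\T_j|}N^j.\]

\begin{lemma}\label{Lem:Cluster}
We have $I=xN+K(x,u,N)I$, where
\[K=x^{k-2}(u-x-xu)N\quad\text{if $\sigma$ is repeating},\qquad K=\frac{(u-x)x^{k-2}N^d}{1-uc+c^+}\quad\text{otherwise}.\]
\end{lemma}

\begin{proof}
Suppose $\T$ is a star. A copy of $\T$ begins at the root when the root has at least $k-2$ children, of which the first $k-3$ are leaves. Every copy of $\T^+$ begins with a copy of $\T$. Hence
\[I=x\bigl(N+ux^{k-3}IN-(1+u)x^{k-2}IN\bigr),\]
as claimed.

Otherwise we use the cluster method of Goulden and Jackson \cite{GJ}. By inclusion--exclusion, $I$ counts all plane trees with some copies of $\T$ and $\T^+$ selected, these having weights $u$ and $-1$, respectively. No copy contains another, because $\T$ is not a prefix of $\T^+$ and the second vertex of $\T^+$ is a leaf. The trees in which no selected copy begins at the root contribute $xN$.

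In any other tree, consider the maximal chain of selected copies that starts at the root and in which each copy shares at least two vertices with the previous one. Each copy after the first begins on the rightmost path of the previous copy, at a relative depth $j$ with $1\leq j\leq d-1$. The overlap is $\T_j$, regardless of whether the previous copy is $\T$ or $\T^+$. The new copy adds $k-1-|\T_j|$ or $k-|\T_j|$ vertices and increases the depth of the last vertex by $j$. The whole tree is recovered from the chain by replacing the last vertex with an arbitrary tree and appending an arbitrary forest to each proper ancestor of that vertex. So the first copy contributes $(ux^{k-2}-x^{k-1})N^dI$, and each later copy contributes $uc-c^+$.
\end{proof}

\section{The Maps $\SC_{213}$ and $\SC_{312}$}\label{Sec:213}

We can now give the two remaining enumerations for patterns of length $3$. Put
\[\kappa=u-x-xu\qquad\text{and}\qquad D=\sqrt{(1-x\kappa)^2-4x}+\sqrt{(1-x)^2-4x/u}.\]

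\begin{theorem}\label{Thm:Three}
We have
\[F_{312}(x)=\exp\CT\log\frac{2}{D+x+x\kappa}\]
and
\[F_{213}(x)=\frac{\Psi(x)-x}{1-x},\qquad\text{where}\quad\Psi(x)=\exp\CT\left[\frac1{1+u}\log\frac{2(1+x)}{D+x-x\kappa}\right].\]
The logarithm in the last formula vanishes at $u=-1$, so the division by $1+u$ is exact.
\end{theorem}

\begin{proof}
Both patterns are repeating. For $312$, Lemma~\ref{Lem:Cluster} reads $I(1-I)=x+x\kappa I$. Hence
\[I=\tfrac12\Bigl(1-x\kappa-\sqrt{(1-x\kappa)^2-4x}\Bigr),\]
and Theorem~\ref{Thm:Formula} gives the first formula.

For $213$, the windows are the ascents. Give each one weight $y=1+u$. Let $G_0$ count the nonempty members of $\Av(231,\underline{213})$, and let $G$ count those that do not end with a descent. In the decomposition $LmR'$, the word $L$ cannot end with a descent, so
\[G=x(1+yG)(1-x+G),\qquad G_0=x(1+yG)(1+G_0).\]
The rightmost component of $R$ is counted by $I_0=x(1+G_0)$. Every other component must not end with a descent, and one additional ascent begins at its last entry. These components are counted by $\widetilde I=xy(1-x+G)$. The displayed equations give $1-x+G=(1-x)(1+G_0)$ and $1+yG=1/(1-\widetilde I)$. It follows that
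\[I_0=\frac{\widetilde I}{(1+u)(1-x)}\qquad\text{and}\qquad\widetilde I(1-x-\widetilde I)=xy(1-x)(1-\widetilde I).\]
Solving the quadratic equation gives $\widetilde I=I+x\kappa$, where $I$ is the series for $312$.

Apply \eqref{Eq:WH} to $S=\widetilde I+B(x,1/u)$, for which $1-S=(D+x-x\kappa)/2$, and put $V=W_-W_0$. A nonempty traversal starts with the rightmost component and continues with a walk that ends at its minimum height. Therefore $F_{213}-1=\CT(I_0V)$. By \eqref{Eq:WH},
\[\widetilde IV=(1-B)V-1/W_+.\]
The series $(1-B)V$ has no positive powers of $u$, and $1/W_+-1$ has only positive powers. Expanding $1/(1+u)$ in powers of $u$, we obtain
\[(1-x)(F_{213}-1)=\bigl((1-B)V\bigr)\big|_{u=-1}-1=\frac1{W_+(x,-1)}-1,\]
where the last step uses $\widetilde I(x,-1)=0$. Finally, $B(x,-1)=-x$, so $\Lambda(x,-1)=-\log(1+x)$. The constant term of $(u^j-(-1)^j)/(1+u)$ is $-(-1)^j$ for $j\geq 1$ and is $0$ for $j\leq 0$. Hence
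\[-\log W_+(x,-1)=\CT\frac{\Lambda+\log(1+x)}{1+u}=\log\Psi.\qedhere\]
\end{proof}

Both series begin $1+x+2x^2+5x^3+15x^4+50x^5$. The next terms are $179x^6$ for $312$ and $180x^6$ for $213$, in agreement with the values in \cite{DZ}.

\section{Asymptotics and Non-D-Finiteness}\label{Sec:Asymptotics}

We now prove the main negative result, along with the asymptotic formula.

\begin{theorem}\label{Thm:Main}
Suppose that $\sigma=213$, or that $\sigma\in S_k$ with $k\geq 3$ avoids $231$ and begins with $k1$. Then $F_\sigma$ is differentially algebraic but not D-finite. There are a constant $c_\sigma>0$ and an algebraic number $\mu_\sigma>4$ such that
\[|\Sort_n(\SC_\sigma)|\sim c_\sigma\,\mu_\sigma^n\,n^{-3}.\]
Moreover, $\mu_{213}=\mu_{312}=5.3616\ldots$ is the largest real root of $z^6-6z^5+3z^4+11z^2+6z+1$.
\end{theorem}

The constant terms in our formulas are integrals over a circle in the $u$-plane. This circle separates a branch point of $B$ from a branch point of $I$. We will show that the two branch points collide as $x$ increases, and that $1-I-B$ is still positive when they do. The collision produces a logarithm, which the exponential turns into a singularity that no D-finite function can have.

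In the next two lemmas, $\sigma$ begins with $k1$. The equation in Lemma~\ref{Lem:Cluster} has negative terms, so we first find a second equation that does not.

\begin{lemma}\label{Lem:Positive}
We have $I=\Phi(x,u,I)$ for a rational function $\Phi(x,u,z)$ whose Taylor series is a sum of terms of the forms $x^a(1+u)^b$ and $x^a(1+u)^bz(1-z)^{-j-1}$, with $a\geq 1$ and $b,j\geq 0$.
\end{lemma}

\begin{proof}
Call a nonroot vertex of a tree \emph{live} if it has a proper ancestor such that the vertices from that ancestor through the given vertex, in preorder, form a prefix of $\T$ or $\T^+$. Given a tree, let $\U$ be its longest prefix in which every nonroot vertex is live. A copy of $\T$ or $\T^+$ that begins in $\U$ is contained in $\U$, since otherwise the first vertex after $\U$ would be live.

The tree is recovered by appending forests to the vertices on the rightmost path of $\U$, subject only to the condition that the first new vertex not be live. If the parent of that vertex has depth $j$, the forests contribute $IN^{j+1}$. Thus $I=\Phi(x,u,I)$ with
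\[\Phi=\sum_{\U}x^{|\U|}(1+u)^{\win(\U)}\Bigl(1+\sum_jz(1-z)^{-j-1}\Bigr).\]
Here $\U$ runs over the trees with no copy of $\T^+$ in which every nonroot vertex is live, and $j$ runs over the permitted depths.

To see that $\Phi$ is rational, encode $\U$ by the differences between the depths of successive vertices. The last $k-1$ differences determine whether a vertex is live and whether it ends a copy of $\T$ or $\T^+$. A live vertex is deeper than some earlier vertex, so the depths automatically stay positive. The codes therefore form a regular language over a finite alphabet. Let $e$ be the depth of the last vertex of $\U$. If all $j$ with $0\leq j\leq e$ were permitted, the factor in parentheses would be $(1-z)^{-e-1}$. The forbidden values of $e-j$ are determined by the last $k-1$ differences. So this factor is $(1-z)^{-e}$ times a rational function determined by those differences, and the transfer-matrix method applies.
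\end{proof}

The branch point of $B(x,1/u)$ is $u_-(x)=4x/\beta^2$. Let $\xi>0$ be the radius of convergence of
\[g(x)=I(x,u_-(x)),\]
which has nonnegative coefficients. By Lemma~\ref{Lem:Cluster}, $g$ is algebraic, so $\xi$ is an algebraic number if it is finite.

\begin{lemma}\label{Lem:Critical}
We have $\xi<1/4$. With $\eta=u_-(\xi)$, the following hold.
\begin{enumerate}[\upshape (i)]
\item $I(\xi,\eta)+B(\xi,1/\eta)<1$.
\item The function $I$ extends analytically to a neighborhood of every point of the polydisc $|x|\leq\xi$, $|u|\leq\eta$ other than $(\xi,\eta)$.
\item Near $(\xi,\eta)$ we have $I=a(x,u)-b(x,u)\sqrt{u_+(x)-u}$, where $a,b,u_+$ are analytic, $b(\xi,\eta)>0$, $u_+(\xi)=\eta$, and $u_+'(\xi)<0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write the equation in Lemma~\ref{Lem:Cluster} as $\lambda(x,u,I)=1$, where
\[\lambda(x,u,z)=\frac{x}{z(1-z)}+K\Bigl(x,u,\frac1{1-z}\Bigr).\]
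We claim that $K$, $\partial_uK$, and $\partial_NK$ are positive when $0<x\leq 1/4$, $u=u_-(x)$, and $1\leq N\leq 2$. This is clear for repeating $\sigma$. Otherwise $u=4x\leq 1$. Since $k-1-|\T_j|\geq j$, we have $c\leq\sum_{j=1}^{d-1}(xN)^j<1$, so the denominator of $K$ exceeds $c^+$. Thus $K$ and $\partial_uK$ are positive, and
\[\frac{N\partial_NK}{K}\geq d-\frac{(d-1)c^+}{1-uc+c^+}>0.\]

Let $X$ be the largest number in $(0,\min(\xi,1/4)]$ with $g(X)\leq 1/2$. Because $K>0$, the equation $\lambda=1$ gives $X<g(X)(1-g(X))\leq 1/4$. For $0<x<X$, the point $(x,u_-(x))$ is interior to the domain of convergence of $I$. Differentiating there gives $\lambda_zI_u=-\partial_uK<0$, so $\lambda_z<0$. By continuity, $\lambda_z\leq 0$ at $x=X$. However, at $z=1/2$ the first term of $\lambda$ is stationary and the second has positive derivative. Hence $g(X)<1/2$. The maximality of $X$ now forces $X=\xi$. We conclude that $\xi<1/4$ and that $z_0=I(\xi,\eta)<1/2$. Since $B(\xi,1/\eta)=\beta(\xi)/2\leq 1/2$, this proves (i).

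The series $\Phi$ converges at $(\xi,\eta,z_0)$, where its value is $z_0$. The function $t\mapsto\Phi(t\xi,t\eta,tz_0)$ is rational with nonnegative coefficients, so it diverges at its radius of convergence. Hence $\Phi$ converges in a neighborhood of $(\xi,\eta,z_0)$. For $0<x<\xi$, the identity $I_x=\Phi_x+\Phi_zI_x$ shows that $\Phi_z<1$ along the curve $u=u_-(x)$. If this inequality persisted at $x=\xi$, the implicit function theorem would make $g$ analytic at $\xi$, contradicting Pringsheim's theorem. So $\Phi_z(\xi,\eta,z_0)=1$.

The form of $\Phi$ now gives $\Phi_{zz}>0$ and $\Phi_x>0$ at this point. Also $\Phi_u>0$, because $I$ depends on $u$. The Weierstrass preparation theorem, applied to $z-\Phi$, gives (iii) with $u_+'(\xi)=-\Phi_x/\Phi_u$.

Finally, the monomials $x$, $x^2$, and $x^{k-1}u$ all occur in $I$. Thus $|I(x,u)|<z_0$ at every point of the polydisc other than $(\xi,\eta)$. At such a point $|\Phi_z(x,u,I)|<1$, and (ii) follows from the implicit function theorem.
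\end{proof}

When $\sigma=312$, both square roots in $D$ vanish at $(\xi,\eta)$. Since $\kappa=x(3+x)/(1-x)$ on the curve $u=u_-(x)$, the number $\xi$ is a root of
\begin{equation}\label{Eq:Sextic}
1-6x+3x^2+11x^4+6x^5+x^6.
\end{equation}
This polynomial is decreasing on $(0,1/4)$, so $\xi=0.1865\ldots$ is its smallest positive root. Then $\eta=1.127\ldots$ and $\kappa=0.730\ldots$ at this point.

The series $\widetilde I=I+x\kappa$ for $213$ has nonnegative coefficients and differs from $I$ by a polynomial, so it satisfies (ii) and (iii) with the same $\xi$ and $\eta$. It also satisfies (i), because $1-\widetilde I-B=\xi(1-\kappa)/2>0$ at $(\xi,\eta)$.

We can now treat all cases together. If $\sigma$ begins with $k1$, put $S=I+B(x,1/u)$ and $\chi(u)=1$. If $\sigma=213$, put $S=\widetilde I+B(x,1/u)$ and $\chi(u)=1/(1+u)$, and write $I$ for $\widetilde I$ from now on. By (i), the function
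\[\mathcal L(x)=\frac1{2\pi i}\oint_{|u|=\eta}\chi(u)\log\frac1{1-S}\,\frac{du}u\]
is analytic for $|x|<\xi$. Theorems~\ref{Thm:Formula} and~\ref{Thm:Three} say that
\begin{equation}\label{Eq:Exp}
F_\sigma=e^{\mathcal L}\quad\text{if $\sigma$ begins with $k1$},\qquad F_{213}=\frac{e^{\mathcal L}-x}{1-x}.
\end{equation}
In the second case, the term $\log(1+x)/(1+u)$ contributes nothing to the integral because $\eta>1$.

\begin{lemma}\label{Lem:Pinch}
The function $\mathcal L$ extends analytically to every point of the circle $|x|=\xi$ other than $\xi$. Near $\xi$,
\[\mathcal L(x)=\mathcal L_0(x)+\mathcal L_1(x)\Bigl(1-\frac x\xi\Bigr)^2\log\frac1{1-x/\xi},\]
where $\mathcal L_0$ and $\mathcal L_1$ are analytic and $\mathcal L_1(\xi)>0$.
\end{lemma}

\begin{proof}
Suppose $|x_0|=\xi$ and $x_0\neq\xi$. By (ii), we may slightly enlarge the circle of integration for $x$ near $x_0$. On the larger circle $B$ is analytic as well, and $|S|<1$ by (i). So $\mathcal L$ is analytic at $x_0$.

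Now take $x<\xi$ real and close to $\xi$, so that $u_-(x)<\eta<u_+(x)$. Let $\gamma$ be a short arc of the circle centered at $\eta$. The integral over the rest of the circle is analytic at $x=\xi$. On $\gamma$, put $p=\sqrt{u_+(x)-u}$ and $q=\sqrt{u-u_-(x)}$. Then
\[1-S=\Bigl(1-a-\frac\beta2\Bigr)+bp+\frac{\beta}{2\sqrt u}\,q,\]
and the term in parentheses is positive at $(\xi,\eta)$ by (i). Expanding the logarithm and separating by parity gives
\[\frac{\chi(u)}u\log\frac1{1-S}=h_0+h_1p+h_2q+h_3pq,\]
where the $h_j(x,u)$ are analytic at $(\xi,\eta)$. At this point,
\[h_3=\frac{\chi(\eta)}\eta\cdot\frac{b\beta}{2\sqrt\eta\,(1-a-\beta/2)^2}>0.\]
The integrals of $h_0$, $h_1p$, and $h_2q$ over $\gamma$ are analytic at $x=\xi$, since we can push $\gamma$ to the left for $h_1p$ and to the right for $h_2q$.

For the last term, put $m=(u_++u_-)/2$ and $\delta=(u_+-u_-)/2$. By (iii), $\delta$ is $1-x/\xi$ times an analytic function that is positive at $\xi$. Fix a small $\varepsilon>0$. Deform $\gamma$ into the segment $u=m+i\tau$ with $|\tau|\leq\varepsilon$, together with two end pieces that stay away from the real axis. The end pieces contribute analytic functions. On the segment $pq=\sqrt{\delta^2+\tau^2}$, so the segment contributes
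\[\frac1{2\pi}\sum_{j\geq 0}e_j(x)M_j,\qquad\text{where}\quad M_j=\int_{-\varepsilon}^\varepsilon\tau^{2j}\sqrt{\delta^2+\tau^2}\,d\tau\]
and $e_j(x)$ is the coefficient of $\tau^{2j}$ in $h_3(x,m+i\tau)$. For small $\varepsilon$, we have $e_j(x)=O((2\varepsilon)^{-2j})$ uniformly for complex $x$ near $\xi$. Direct integration gives
\[M_0=\varepsilon\sqrt{\delta^2+\varepsilon^2}+\delta^2\log\bigl(\varepsilon+\sqrt{\delta^2+\varepsilon^2}\bigr)-\delta^2\log\delta\]
and, for $j\geq 1$,
\[(2j+2)M_j=2\varepsilon^{2j-1}(\delta^2+\varepsilon^2)^{3/2}-(2j-1)\delta^2M_{j-1}.\]
By induction, $M_j=E_j(\delta)+\rho_j\delta^{2j}M_0$, where $|\rho_j|\leq 1$ and $E_j$ is analytic and bounded by $\varepsilon^{2j+2}$ for $|\delta|\leq\varepsilon/2$. The resulting sums over $j$ converge uniformly near $\xi$. The contribution of the segment is therefore an analytic function plus $\frac1{2\pi}(e_0(x)+O(\delta^2))\,\delta^2\log(1/\delta)$, with the coefficient in parentheses analytic. Since $e_0(\xi)=h_3(\xi,\eta)>0$, the lemma follows.
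\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm:Main}]
By Lemma~\ref{Lem:Pinch}, the function $e^{\mathcal L}$ extends to a slit disc of radius larger than $\xi$. Near $\xi$, it equals an analytic function plus
\[e^{\mathcal L_0(\xi)}\mathcal L_1(\xi)\Bigl(1-\frac x\xi\Bigr)^2\log\frac1{1-x/\xi}+O\Bigl(\Bigl|1-\frac x\xi\Bigr|^{3}\log\frac1{|1-x/\xi|}\Bigr).\]
The coefficient of $x^n$ in $(1-x)^2\log\frac1{1-x}$ is $2/(n(n-1)(n-2))$ for $n\geq 3$. The transfer theorem of singularity analysis \cite[Theorem VI.3]{FS} and \eqref{Eq:Exp} give the asymptotic formula with $\mu_\sigma=1/\xi>4$. The value for $213$ and $312$ comes from \eqref{Eq:Sextic}.

Continuing $e^{\mathcal L}$ once around a small circle centered at $\xi$ multiplies it by the nonconstant function
\[\omega(x)=\exp\bigl(-2\pi i\,\mathcal L_1(x)(1-x/\xi)^2\bigr).\]
The branches $\omega^je^{\mathcal L}$ for $j\geq 0$ are linearly independent over $\mathbb C$. All branches of a D-finite function solve the same linear differential equation and hence span a finite-dimensional space. Therefore $e^{\mathcal L}$ is not D-finite, and by \eqref{Eq:Exp} neither is $F_\sigma$.

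Finally, differentiating the formulas in Theorems~\ref{Thm:Formula} and~\ref{Thm:Three} shows that $x\mathcal L'(x)$ is the constant term of an algebraic series. The coefficient of $x^n$ in this series involves no power of $u$ below $u^{-n}$. Replacing $x$ by $xu$ thus exhibits $x\mathcal L'(x)$ as the diagonal of an algebraic power series. Diagonals of D-finite series are D-finite \cite{Lipshitz}, so $e^{\mathcal L}$ has a D-finite logarithmic derivative. Hence $F_\sigma$ is differentially algebraic.
\end{proof}

Theorems~\ref{Thm:Algebraic} and~\ref{Thm:Main} combine to give the following classification.

\begin{corollary}\label{Cor:Dichotomy}
Let $\sigma$ be a pattern of length $3$ or a sum-indecomposable pattern of length at least $3$. The following are equivalent: $F_\sigma$ is algebraic; $F_\sigma$ is D-finite; $\sigma$ contains $231$ or $\sigma_2\neq 1$.
\end{corollary}

\section{Future Directions}\label{Sec:Future}

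The table below gives the resulting picture for patterns of length $3$.

\begin{center}
\begin{tabular}{c|ccc}
$\sigma$ & nature of $F_\sigma$ & growth rate & source\\ \hline
$123$ & algebraic & $3$ & \cite{DZ}\\
$132$ & algebraic & $4$ & \cite{DZ}\\
$213$ & not D-finite & $5.3616\ldots$ & Theorems~\ref{Thm:Three} and~\ref{Thm:Main}\\
$231$ & algebraic & $5$ & Theorem~\ref{Thm:231}\\
$312$ & not D-finite & $5.3616\ldots$ & Theorems~\ref{Thm:Three} and~\ref{Thm:Main}\\
$321$ & algebraic & $3$ & \cite{DZ}
\end{tabular}
\end{center}

The patterns not covered by Theorems~\ref{Thm:Algebraic} and~\ref{Thm:Main} are the sum-decomposable $231$-avoiding patterns of length at least $4$ with $\sigma_2=1$. The shortest are $2134$, $2143$, and $3124$. Proposition~\ref{Prop:Walk} and Corollary~\ref{Cor:Poly} apply to them, but their windows can straddle cuts, so the factorization \eqref{Eq:WH} must be replaced by a factorization of matrices. We expect the classification to be unchanged.

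\begin{conjecture}
If $\sigma$ has length at least $3$, avoids $231$, and has $\sigma_2=1$, then $F_\sigma$ is not D-finite.
\end{conjecture}

The exponent $-3$ in Theorem~\ref{Thm:Main} depends on the inequality in Lemma~\ref{Lem:Critical}(i), and we see no reason for its analogue to hold for every sum-decomposable pattern. It is natural to ask which exponents occur for these patterns.

Theorem~\ref{Thm:Main} also shows that the numbers $|\Sort_n(\SC_{213})|$ and $|\Sort_n(\SC_{312})|$ have a finite positive limiting ratio. Our proof traces this to the identity $\widetilde I=I+x\kappa$. A direct combinatorial comparison of the two sets of permutations would be more informative.

\end{document}
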